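\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\env{{\mathcal E}^X_G}
\def\loc{L_1^{\rm loc}(\R^n)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{On optimal embeddings of Besov and Triebel-Lizorkin spaces\\ of arbitrary generalised smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the growth envelopes and the rearrangement invariant hulls of the Fourier-analytic spaces
$B^\gamma_{p,q}(\R^n)$ and $F^\gamma_{p,q}(\R^n)$ for all $0<p,q\le\infty$ and every admissible smoothness
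sequence $\gamma$. The only hypothesis is that the space consists of locally integrable functions.
This contains the results of J.~Vyb\'\i ral for the borderline smoothness $\sigma_p=n\max(\frac1p-1,0)$, and it
identifies the smallest target among all rearrangement invariant quasi-normed spaces.
\end{abstract}

\section{Introduction and main results}

Let $\gamma=(\gamma_j)_{j\ge0}$ be an \emph{admissible} sequence, that is, $\gamma_j>0$ and
$\gamma_{j+1}\approx\gamma_j$. Throughout, $X$ is one of the spaces $B^\gamma_{p,q}(\R^n)$, $F^\gamma_{p,q}(\R^n)$
with $0<p,q\le\infty$ (see Definition \ref{defsp}). The choice $\gamma_j=2^{js}$ gives the classical Besov and
Triebel-Lizorkin spaces. We count $F^\gamma_{\infty,\infty}=B^\gamma_{\infty,\infty}$ among the $B$-spaces.
We ask how large the unbounded elements of $X$ can be, and we measure their size by rearrangements.

\begin{dfn}
Let $\Omega=(0,1)^n$. If $p<\infty$, we allow also $\Omega=\R^n$. The non-increasing rearrangement of a
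measurable function $h$ is
\[
h^*(t)=\inf\{a\ge0:\ |\{x\in\Omega:|h(x)|>a\}|\le t\},\qquad t>0.
\]
For a bounded non-negative sequence $w$ we put $w_j^*=\inf\{a\ge 0:\#\{i:w_i>a\}\le j\}$, $j\ge0$.
\end{dfn}

We write $w_j=1/\gamma_j$ and attach two exponents to $X$:
\begin{align*}
u&=q,& \frac1r&=\Bigl(\frac1{\min(p,2)}-\frac1q\Bigr)_+&&\text{in the $B$-case},\\
u&=p,& \frac1r&=\Bigl(\frac12-\frac1q\Bigr)_+&&\text{in the $F$-case}.
\end{align*}
Further, $\frac1{u'}=(1-\frac1u)_+$ and $\sigma_p=n(\frac1p-1)_+$. To rearrange the elements of $X$ we need
$X\hookrightarrow\loc$. Caetano and Leopold \cite{CL2} characterised this property for all our spaces except
$F^\gamma_{\infty,q}$. It means that $w\in\ell_r$ if $p\ge1$, and that $(2^{j\sigma_p}w_j)\in\ell_{u'}$ if $p<1$.

Following Haroske and Triebel \cite{H,T01}, the \emph{growth envelope function} of such a space is
\[
\env(t)=\sup_{\|f|X\|\le1}f^*(t),\qquad 0<t<1.
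\]
Suppose that it is unbounded, and let $E\approx\env$ be continuous and non-increasing. The \emph{index} $u_X$ is
the infimum of those $0<v\le\infty$ for which
\begin{equation}\label{index}
\Bigl(\int_0^\epsilon\Bigl[\frac{f^*(t)}{E(t)}\Bigr]^v\,\frac{-dE(t)}{E(t)}\Bigr)^{1/v}\le c\,\|f|X\|,
\qquad f\in X,
\end{equation}
holds with some $\epsilon,c>0$. The \emph{growth envelope} is the pair $\mathfrak E_G(X)=(\env,u_X)$.

For classical smoothness $s>\sigma_p$ the envelopes are given in \cite{H,T01}. The borderline case with
$p<\infty$ was completed by Vyb\'\i ral \cite{V}.

\begin{thm}[\cite{V}]\label{known}
Let $p<\infty$, $\gamma_j=2^{j\sigma_p}$ and $X\hookrightarrow\loc$.

(i) If $p\ge1$, then $\mathfrak E_G(X)=(t^{-1/p},p)$ and $X\hookrightarrow L_p(\R^n)$.

(ii) If $p<1$, then $\mathfrak E_G(X)=(t^{-1},u)$ and $X\hookrightarrow L_{1,u}(\R^n)$.

\noindent In neither embedding can the second Lorentz exponent be lowered.
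\end{thm}

Envelopes for generalised smoothness were found in \cite{BM,CF,CL1} under growth assumptions on $\gamma$ which
exclude the borderline. Triebel \cite{T12} asked what happens there, and Dom\'\i nguez and Tikhonov
\cite[Section 17]{DT} answered with sharp embeddings for logarithmic smoothness. For $p=\infty$, Seeger and Trebels
\cite{ST} found the envelope function of the periodic spaces $B^0_{\infty,q}$, $1<q\le2$.

We solve the problem without any restriction on $\gamma$, $p$ or $q$. Put $t_k=2^{-kn}$ and
$\ell(t)=1+\frac1n\log_2\frac1t$, so that $\ell(t_k)=k+1$. Let
\[
\theta(t)=\begin{cases}t^{-1/p},&p<\infty,\\ \ell(t)^{1/2},&X=B^\gamma_{\infty,q},\\
\ell(t),&X=F^\gamma_{\infty,q},\end{cases}
\]
and, for $k\ge0$,
\begin{equation}\label{ek}
e_k=\begin{cases}
\bigl\|(2^{jn/p}w_j)_{j\le k}\bigr\|_{u'}+2^{kn/p}\,\bigl\|(w_j)_{j>k}\bigr\|_r,&p<\infty,\\[1mm]
\bigl\|(w^*_j)_{j\le k}\bigr\|_{u'}+(k+1)^{\frac1{u'}-\frac1r}\,\bigl\|(w^*_j)_{j>k}\bigr\|_r,&p=\infty.
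\end{cases}
\end{equation}

\begin{thm}\label{thmE}
Let $X\hookrightarrow\loc$.

(i) The numbers $e_k$ are finite, and
\[
\env(t)\approx e_k\qquad\text{for}\quad t_{k+1}<t\le t_k,\quad t<1.
\]
Moreover, $\env$ is equivalent to a continuous function $E$ on $(0,1]$ such that
\begin{equation}\label{E}
E(1)=1,\qquad E\ \text{is non-increasing},\qquad E/\theta\ \text{is non-decreasing}.
\end{equation}

(ii) Let $E$ be unbounded. If there are $0<\varepsilon<1$ and $c>0$ with
\begin{equation}\label{reg}
\frac{E(s)}{E(t)}\le c\,\Bigl(\frac{\theta(s)}{\theta(t)}\Bigr)^{1-\varepsilon},\qquad 0<s<t\le1,
\end{equation}
then $u_X=u$. Otherwise $u_X=\max(p,u)$. In both cases \eqref{index} holds for $v=u_X$.
\end{thm}

Our second result describes all rearrangements of elements of $X$, up to majorisation. Fix any $E\approx\env$
with \eqref{E}. We leave aside the case $X\hookrightarrow L_\infty(\R^n)$, so $E$ is unbounded. Choose
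$1=s_0>s_1>\dots$ with $E(s_i)=2^i$, and put
\[
\rho_i=\frac{E(s_i)}{\theta(s_i)},\qquad N_\nu=\{i\ge0:\ 2^{-\nu-1}<\rho_i\le2^{-\nu}\},\quad\nu\ge0 .
\]
Let $Y$ consist of all measurable $h$ on $\Omega$ for which
\begin{equation}\label{Y}
\|h|Y\|=\|h|L_p(\Omega)\|+\biggl(\sum_{\nu=0}^\infty\Bigl(\sum_{i\in N_\nu}
\bigl[2^{-i}h^*(s_{i+1})\bigr]^p\Bigr)^{u/p}\biggr)^{1/u}
\end{equation}
is finite. The first term is omitted if $p=\infty$. In the \emph{exceptional case}, where $X=B^\gamma_{\infty,2}$
and $w_j\not\to0$, we require in addition that $h^*(t)/E(t)\to0$ as $t\to0$.

\begin{thm}\label{thmY}
Let $X\hookrightarrow\loc$ and $X\not\hookrightarrow L_\infty(\R^n)$.

(i) Every $f\in X$, restricted to $\Omega$, belongs to $Y$, and $\|f|Y\|\le c\,\|f|X\|$.

(ii) For every $h\in Y$ there is $f\in X$ with $f^*\ge h^*$ on $(0,\infty)$ and $\|f|X\|\le c\,\|h|Y\|$.

\noindent Consequently, if $Z$ is any rearrangement invariant quasi-normed lattice on $\Omega$, then
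$X\hookrightarrow Z$ if, and only if, $Y\hookrightarrow Z$.
\end{thm}

If $u=p$ (in particular for all $F$-spaces), or if \eqref{reg} holds, then the second term in \eqref{Y} is
equivalent to the Lorentz functional
\begin{equation}\label{Lor}
\Bigl(\int_0^1\Bigl[\frac{h^*(t)}{E(t)}\Bigr]^u\,\frac{-dE(t)}{E(t)}\Bigr)^{1/u}.
\end{equation}
We illustrate the theorems by the logarithmic scale. Let $L_{p,v;a}$ be the Lorentz-Zygmund space on $(0,1)^n$
with quasi-norm $(\int_0^1[t^{1/p}\ell(t)^ah^*(t)]^v\frac{dt}t)^{1/v}$.

\begin{cor}\label{cor}
Let $\gamma_j=2^{j\sigma_p}(1+j)^b$, $\Omega=(0,1)^n$ and $X\hookrightarrow\loc$.

(i) If $p<1$, then $\mathfrak E_G(X)=(t^{-1}\ell(t)^{-b},u)$ and $Y=L_{1,u;b}$.

(ii) If $1\le p<\infty$ and $d=b-\frac1r$, then $\mathfrak E_G(X)=(t^{-1/p}\ell(t)^{-d},\max(p,u))$.
If $d=0$ or $u=p$, then $Y=L_{p,p;d}$. If $d>0$, then
\[
\|h|Y\|\approx\biggl(\int_0^1\ell(t)^{du}\Bigl(\int_0^th^*(s)^p\,ds\Bigr)^{u/p}\frac{dt}{t\,\ell(t)}\biggr)^{1/u}.
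\]

(iii) If $p=\infty$, $b<\frac1{u'}$ and $X\ne B^0_{\infty,2}$, then
$\mathfrak E_G(X)=(\ell(t)^{1/u'-b},u)$ and $Y=L_{\infty,u;b-1}$. On the other hand,
$\mathfrak E_G(B^0_{\infty,2})=(\ell(t)^{1/2},\infty)$.
\end{cor}

\begin{rem}
(i) For $b=0$ and $p<\infty$ we recover the envelopes of Theorem \ref{known}. The corollary also overlaps with
\cite{DT,ST,T12} and is meant as an example. The novelty lies in Theorems \ref{thmE} and \ref{thmY}, where
$\gamma$ need not be monotone and its Boyd indices are arbitrary. By the standardisation theorem
\cite[Theorem 1]{CL1}, they also cover the spaces $B^{\sigma,N}_{p,q}$ and $F^{\sigma,N}_{p,q}$ considered there.

(ii) Rearrangement invariant hulls were described by Netrusov \cite{N1,N2} and by Gol'dman and Kerman \cite{GK}
for spaces of positive smoothness and for spaces defined by differences or by approximation. Partitions like
$(N_\nu)$ are a standard tool in that theory and in interpolation, cf.\ \cite{J}. The index $\max(p,q)$ occurs in
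\cite{CGO} for Besov spaces defined by differences. Near smoothness zero, those spaces differ from ours.
\end{rem}

\section{Preliminaries, notation and definitions}

We write $\|\cdot\|_p$ for the quasi-norms of both $L_p$ and $\ell_p$, with the usual modifications for infinite
exponents. The constants in $\lesssim$ and $\approx$ may depend on $X$ and $E$, but not on functions or running
indices. For sets of integers, $I<J$ means $\max I<\min J$. The imaginary unit is $\mathrm i$.

The dyadic cubes of \emph{level} $j\ge0$ are $Q_{jm}=2^{-j}(m+[0,1)^n)$, $m\in\Z^n$. Countably many dyadic cubes of
total measure at most $|P|$ can be translated to disjoint dyadic subcubes of a dyadic cube $P$: one places them in
order of decreasing size. We call this \emph{packing}.

Fix $\varphi\in S(\R^n)$ which equals $1$ for $|x|\le1$ and $0$ for $|x|\ge\frac32$. Let $\varphi_0=\varphi$ and
$\varphi_j=\varphi(2^{-j}\cdot)-\varphi(2^{-j+1}\cdot)$ for $j\ge1$. For $f\in S'(\R^n)$ put
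$f_j=(\varphi_j\widehat f)^\vee$.

\begin{dfn}\label{defsp}
For a sequence of measurable functions $(g_j)_{j\ge0}$ let
\[
\|(g_j)\|_X=\begin{cases}
\bigl(\sum_j\gamma_j^q\|g_j\|_p^q\bigr)^{1/q},&X=B^\gamma_{p,q},\\[1mm]
\bigl\|\bigl(\sum_j\gamma_j^q|g_j|^q\bigr)^{1/q}\bigr\|_p,&X=F^\gamma_{p,q},\ p<\infty,\\[1mm]
\sup_{k\ge0,\,m\in\Z^n}\bigl(2^{kn}\int_{Q_{km}}\sum_{j\ge k}\gamma_j^q|g_j|^q\,dx\bigr)^{1/q},
&X=F^\gamma_{\infty,q},\ q<\infty.
\end{cases}
\]
The space $X$ consists of all $f\in S'(\R^n)$ with $\|f|X\|:=\|(f_j)\|_X<\infty$.
\end{dfn}

For a family of numbers $\lambda=(\lambda_{jm})$ we put $g_j=\sum_m|\lambda_{jm}|\chi_{Q_{jm}}$ and
$\|\lambda\|_X=\|(g_j)\|_X$. We say that $\lambda$ \emph{lives in} $P$ if $\lambda_{jm}=0$ unless $Q_{jm}\subset P$.
We write $\psi_{jm}=\psi(2^j\cdot-m)$. By the sampling theorem,
\begin{equation}\label{sample}
f_j=\sum_mf_j(2^{-j}m)\,\Phi_{jm},\qquad j\ge1,
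\end{equation}
for a fixed $\Phi\in S(\R^n)$ all of whose moments vanish. For $j=0$ this holds with another Schwartz function.
The next lemma is the $\varphi$-transform of Frazier and Jawerth \cite{FJ}. We recall the proof to show that it
covers all our spaces.

\begin{lem}\label{phi}
(i) If $\lambda_{jm}=f_j(2^{-j}m)$, then $\|\lambda\|_X\lesssim\|f|X\|$ and $\|f_j\|_\infty\lesssim\|g_j\|_\infty$.

(ii) If $\psi\in S(\R^n)$ has sufficiently many vanishing moments, then
$\|\sum\lambda_{jm}\psi_{jm}|X\|\lesssim\|\lambda\|_X$ for all $\lambda$. No moments are needed if only the level
$j=0$ occurs.
\end{lem}

\begin{proof}
Let $0<a<\min(1,p,q)$ and $T_jg(x)=(\int|g(x-2^{-j}y)|^a(1+|y|)^{-2n-1}dy)^{1/a}$. Then
$\|(T_jg_j)\|_X\lesssim\|(g_j)\|_X$ for all sequences of functions. For $B$-spaces this is Young's inequality, and
for $F$-spaces with $p<\infty$ it is the Fefferman-Stein inequality. For $F^\gamma_{\infty,q}$ we replace $a$ by $q$
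using H\"older's inequality, and note that $\bigcup_{j\ge k}(Q_{km}-2^{-j}y)$ is covered by $c(1+|y|)^n$ cubes of
level $k$. In this case also $\gamma_j\|T_jg_j\|_\infty\lesssim\|(g_j)\|_X$.

Nikol'skij's inequality for $f_j\cdot\varphi^\vee(2^j(\cdot-x))$, where we may take $\varphi\ge0$, gives
$|f_j(x)|\lesssim T_jf_j(x)$. So in (i) we have $g_j\lesssim T_jf_j$, which proves the first claim. The second one
follows from \eqref{sample}.

In (ii), for any prescribed $L$, enough moments give
$|(\varphi_i\widehat{\psi_{jm}})^\vee(x)|\lesssim2^{-L|i-j|}(1+|2^jx-m|)^{-L}$. As $\gamma$ is admissible, the sum $f$
satisfies $\gamma_i|f_i|\lesssim\sum_j2^{-|i-j|}\gamma_jT_jg_j$, and the claim follows. For $F^\gamma_{\infty,q}$ and a
cube of level $k$, the terms with $j<k\le i$ are handled by the uniform bound above.
\end{proof}

We use the identities $F^0_{a,2}=h_a$ (the local Hardy space, $0<a<\infty$) and $F^0_{\infty,2}=bmo$, see
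\cite[2.5.8]{T83} and \cite{FJ}. Together with Lemma \ref{phi} (ii), the first one gives
\begin{equation}\label{LP}
\Bigl\|\sum\lambda_{jm}\Phi_{jm}\Bigr\|_a\lesssim\Bigl\|\Bigl(\sum_jg_j^2\Bigr)^{1/2}\Bigr\|_a,\qquad0<a<\infty,
\end{equation}
for bounded $\lambda$ with finitely many levels. If $X\hookrightarrow\loc$, then by translation invariance each
$f\in X$ has bounded integrals over unit cubes, and so $\sum_jf_j=f$ in $\loc$. Hence our estimates for finite sums
of the $f_j$ extend to infinite sums by Fatou's lemma.

Let $\EE_i$ denote averaging over the cubes of level $i$. If $\|f_j\|_\infty\le\beta_j$, then
\begin{equation}\label{mart}
\|f_j-\EE_if_j\|_\infty\lesssim2^{j-i}\beta_j\quad(i\ge j),\qquad
\|\EE_if_j\|_\infty\lesssim2^{i-j}\beta_j\quad(i\le j).
\end{equation}
The first bound follows from Bernstein's inequality. The second holds since $f_j$, $j\ge1$, is the divergence of a
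field bounded by $c\,2^{-j}\beta_j$. For any finitely many functions $f_j$ with \eqref{mart}, the $i$-th martingale
difference of their sum is bounded by $c\sum_j2^{-|i-j|}\beta_j$. Azuma's inequality then gives, on $\Omega=(0,1)^n$,
\begin{equation}\label{azuma}
\Bigl(\sum_jf_j\Bigr)^*(t)\lesssim\ell(t)^{1/2}\|\beta\|_2 .
\end{equation}
This passage to martingales is as in \cite{ST}. For $0\le\beta\in\ell_2$ let
\begin{equation}\label{K}
K(\tau,\beta)=\inf_{\beta=\beta'+\beta''}\bigl(\|\beta'\|_1+\tau\|\beta''\|_2\bigr)
=\sup\Bigl\{\sum_j\alpha_j\beta_j:\ 0\le\alpha_j\le1,\ \|\alpha\|_2\le\tau\Bigr\},
\end{equation}
where the equality is duality. Part (ii) of the next lemma is essentially due to Asmar and Montgomery-Smith
\cite{AM}.

\begin{lem}\label{lemK}
Let $\Omega=(0,1)^n$ and $0\le\beta\in\ell_2$.

(i) If $f=\sum f_j$ in $L_1(\Omega)$ and $\|f_j\|_\infty\le\beta_j$, then $f^*(t)\lesssim K(\ell(t)^{1/2},\beta)$.

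(ii) There is $f$ with $\|f|B^\gamma_{\infty,q}\|\lesssim\|\beta\|_2+\|\gamma\beta\|_q$ and
$f^*(t)\ge K(\ell(t)^{1/2},\beta)$ for $0<t<1$.
\end{lem}

\begin{proof}
For (i), split each $f_j$ in the proportion $\beta_j':\beta_j''$ and apply \eqref{azuma} to the second parts.

For (ii), let $g=\sum_j\beta_j\cos(2\pi2^jx_1)$. Its $j$-th term is $(\varphi_{j+3}\widehat g)^\vee$. Given an integer
$a\ge2$, put $K=K(\sqrt a,\beta)$. Choose $\alpha$ as in \eqref{K}, supported on finitely many indices of one parity,
with $\sum\alpha_j\beta_j\ge K/3$. The Riesz product $R=\prod_j(1+\alpha_j\cos(2\pi2^jx_1))$ satisfies, on $\Omega$,
\[
\|R\|_1=1,\qquad\|R\|_2^2\le e^{a/2},\qquad\int gR\ge K/6 .
\]
Thus $\|R\|_{a'}\le\|R\|_2^{2/a}\le e^{1/2}$ and $\|g\|_a\gtrsim K$. By (i), $\|g\|_{2a}\lesssim K$. The Paley-Zygmund
inequality for $|g|^a$ shows that $g^*(t)\gtrsim K$ for $t<c^a$, with a fixed $0<c<1$. Hence
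$g^*(t)\gtrsim K(\ell(t)^{1/2},\beta)$ for $t<c^2$. We take for $f$ a multiple of $g+\mathrm i\|\beta\|_2$.
\end{proof}

From now on $\psi\in C_0^\infty((0,1)^n)$ is a real function which equals $1$ on $[\frac14,\frac34]^n$, has mean zero
and is admissible in Lemma \ref{phi} (ii). One can take $\partial_1^L(\eta\,x_1^L/L!)$ with a cut-off function $\eta$.
Let $\Psi=\sum_m\psi(\cdot-m)$.

\begin{lem}\label{lac}
There are $D\in\N$ and $c>0$ with the following property. Let $J\subset\N_0$ be a finite non-empty subset of a
residue class modulo $D$, let $\beta_j\ge0$ for $j\in J$, and let $V=\sum_{j\in J}\beta_j\Psi(2^j\cdot)$. Then each
dyadic cube $Q$ of level at most $\min J$ contains a union $U$ of cubes of level $\max J+D$ such that
\[
c|Q|\le|U|\le|Q|/2\qquad\text{and}\qquad V\ge c\|\beta\|_2\ \text{ on }U.
\]
\end{lem}

\begin{proof}
We may assume that $Q=[0,1)^n$ and $\|\beta\|_2=1$. The terms of $V$ satisfy \eqref{mart}, so $\|V|L_4(Q)\|\lesssim1$
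by \eqref{azuma}. Since $|\int_Q\Psi(2^ix)\Psi(2^jx)dx|\lesssim2^{-|i-j|}$, we have $\|V|L_2(Q)\|\gtrsim1$ for all large
$D$. By H\"older's inequality, $2\int_QV_+=\int_Q|V|\gtrsim1$. Hence $V\ge2c$ on a set of measure at least $c$, where
$c\le\frac14$ does not depend on $D$. As $|\nabla V|\lesssim2^{\max J}$, for large $D$ we have $V\ge c$ on every cube of
level $\max J+D$ which meets this set. It remains to discard some of these cubes if necessary.
\end{proof}

If $p=\infty$ and $X\hookrightarrow\loc$, the functions $V\chi_{[0,1)^n}$ show that
$\|\beta\|_2\lesssim\|\gamma\beta\|_q$. Thus $w\in\ell_r$ and $e_k<\infty$.

\section{Proofs of the main results}

Put $\theta_k=\theta(t_k)$. To obtain Theorem \ref{thmE} (i), we shall prove in each case that $e_k<\infty$ and
\begin{align}
\env(t)&\lesssim e_k\bigl(1+\theta(t)/\theta_k\bigr)&&\text{for all }k\ge0\text{ and }0<t<1,\label{U}\\
\env(\tau_k)&\gtrsim e_k&&\text{for some }\tau_k\in(0,1)\text{ with }\theta(\tau_k)\approx\theta_k.\label{L}
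\end{align}
These bounds imply $e_l\lesssim e_k(1+\theta_l/\theta_k)$ for all $k,l$. In particular, $e_l\approx e_k$ when
$\theta_l\approx\theta_k$. Let $t_{k+1}<t\le t_k$. Then $\env(t)\lesssim e_k$ by \eqref{U}. If $t$ is small, there is $l$
with $\tau_l\ge t$ and $\theta_l\approx\theta_k$, so that $\env(t)\gtrsim e_k$. For the remaining $t$ we use a test
function equal to $1$ on $(0,1)^n$. Finally, a multiple of $\sup_le_l\min(1,\theta(t)/\theta_l)$ is equivalent to
$\env$ and satisfies \eqref{E}, and \eqref{E} implies continuity.

Once this is done, and if $E$ is unbounded, we use the following notation. Define $k_i$ by
$t_{k_i+1}<s_i\le t_{k_i}$. Then $(\rho_i)$ is non-increasing and
\begin{equation}\label{ki}
e_{k_i}\approx2^i,\qquad\theta_{k_i}\approx\theta(s_i),\qquad\theta(s_{i+1})\ge2\theta(s_i).
\end{equation}
Let $M_0<M_1<\dots$ be the non-empty sets among the $N_\nu$. Then
\begin{equation}\label{decay}
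\rho_{i'}\le2^{1+\nu-\mu}\rho_i\qquad\text{for}\quad i\in M_\nu,\ i'\in M_\mu,\ \mu\ge\nu.
\end{equation}
Put $\xi_i(h)=2^{-i}h^*(s_{i+1})$ and $\|\xi\|_*=\|(\|\xi\chi_{M_\mu}\|_p)_\mu\|_u$, so that the second term of
\eqref{Y} is $\|\xi(h)\|_*$. A translate of $M_\mu$ by $d$ places lies in $d+1$ neighbouring sets. Therefore
\begin{equation}\label{shift}
\text{the shift by $d$ places has norm at most $(d+1)^{1/p+1/u}$ with respect to $\|\cdot\|_*$.}
\end{equation}
Since the $s_i$ decay geometrically, it follows that $Y$ is a quasi-normed space. It also follows that, for the
second term of \eqref{Y}, it is enough to estimate $\|(2^{-i}f^*(s_i))_i\|_*$.

\subsection{Proof of Theorem \ref{thmE} (i) for $p<\infty$}\label{sec1}

Here $\theta_k=2^{kn/p}$. Put $\omega_k=\|(w_j)_{j>k}\|_r$ and, for $0\le k'\le k\le k''<\infty$,
\[
e(k',k,k'')=\|(\theta_jw_j)_{k'\le j\le k}\|_{u'}+\theta_k\|(w_j)_{k<j\le k''}\|_r .
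\]

\begin{lem}\label{ext}
Let $P$ be a cube of level $k'$. There is a real family $\lambda$, living in $P$ and with levels in $[k',k'']$, such
that $\|\lambda\|_X\lesssim1$ and $\sum\lambda_{jm}\psi_{jm}\ge e(k',k,k'')$ on a subset of $P$ of measure at least
$c_0t_k$. The constants do not depend on $k',k,k''$.
\end{lem}

\begin{proof}
It suffices to treat each summand of $e(k',k,k'')$ separately, and up to a constant.

\emph{The first summand.} Let $x^0\in P$ be the point with relative coordinates $(\frac13,\dots,\frac13)$. For
$k'\le j\le k$, give the cube $P_j$ of level $j$ containing $x^0$ a coefficient $\beta_j\ge0$. The relative
coordinates of $x^0$ in $P_j$ are $\frac13$ or $\frac23$. So the resulting function equals $\sum\beta_j$ for
$|x-x^0|\le2^{-k}/12$. With $z_j=\gamma_j\beta_j/\theta_j$ we have $\|\lambda\|_X\lesssim\|z\|_u$. This is obvious in
the $B$-case. In the $F$-case, if $P_i$ is the smallest of these cubes containing $x$, then
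$(\sum\gamma_j^qg_j(x)^q)^{p/q}\lesssim t_i^{-1}\sum_{j\le i}2^{-(i-j)n/2}z_j^p$, and we integrate. Now choose $z$
extremal in H\"older's inequality for $\sum\beta_j=\sum\theta_jw_jz_j$.

\emph{The second summand, for $F$-spaces or $p\ge2$.} Let $W=\|(w_j)_{k<j\le k''}\|_r$. Choose a part $J$ of
$(k,k'']$, lying in one residue class modulo $D$, with $\|w\chi_J\|_r\ge W/D$. Choose $\beta\ge0$ on $J$ with
$\|\gamma\beta\|_q=\theta_k$ and $\|\beta\|_2=\theta_k\|w\chi_J\|_r$. Fix $Q\subset P$ of level $k$, and put
$\lambda_{jm}=\beta_j$ for $j\in J$ and $Q_{jm}\subset Q$. Then $\|\lambda\|_X=1$, and Lemma \ref{lac} applies.

\emph{The second summand, for $B$-spaces with $p<2$.} Choose $\beta\ge0$ on $(k,k'']$ with $\|\beta\|_p=1$ and
$\|\gamma\beta\|_q=1/W$. Take $\lfloor2\beta_j^pt_k/t_j\rfloor$ cubes of level $j$. Their total measure is at least
$2t_k-\sum_{j>k}t_j\ge t_k$. Discard cubes until it lies in $[t_k/2,t_k]$, pack the rest into $P$, and give each the
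coefficient $\theta_kW$. Then $\|\lambda\|_X\le2^{1/p}$, and the function equals $\theta_kW$ on a set of measure at
least $2^{-n-1}t_k$.
\end{proof}

Take $P=[0,1)^n$ and let $k''\to\infty$. For $k=0$, the embedding $X\hookrightarrow\loc$ yields $w\in\ell_r$, so that
all $e_k$ are finite. For general $k$ we get \eqref{L}.

For the upper bound let $\|f|X\|\le1$ and $\lambda_{jm}=f_j(2^{-j}m)$. In the $B$-case put $y_j=\gamma_j\|g_j\|_p$. In
the $F$-case put $G=(\sum\gamma_j^qg_j^q)^{1/q}$ and $y_j=G^*(t_{j+1})/\theta_j$, where $G$ is always rearranged over
$\R^n$. Lemma \ref{phi} (i) gives $\|y\|_u\lesssim1$. As $g_j$ is constant on cubes of measure $t_j$, it also gives
$\|f_j\|_\infty\lesssim\theta_jw_jy_j$. Thus
\begin{equation}\label{low}
\sum_{k<j\le l}\|f_j\|_\infty\lesssim e_l\,\|(y_j)_{k<j\le l}\|_u,\qquad-1\le k\le l<\infty.
\end{equation}
Next we use \eqref{sample}, \eqref{LP}, H\"older's inequality and, in the $B$-case, the estimate
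$\|(\sum g_j^2)^{1/2}\|_p\le\|(\|g_j\|_p)_j\|_{\min(p,2)}$. For $0\le k\le l\le\infty$ we obtain
\begin{equation}\label{high}
\Bigl\|\sum_{k<j\le l}f_j\Bigr\|_p\lesssim\begin{cases}\omega_k\|(y_j)_{k<j\le l}\|_q&\text{in the $B$-case},\\
\omega_k\|G\|_p&\text{in the $F$-case}.\end{cases}
\end{equation}
It follows that
\begin{equation}\label{split}
\|f\|_p\lesssim1\qquad\text{and}\qquad f^*(t)\lesssim e_k+\omega_k\theta(t).
\end{equation}
Since $\omega_k\le e_k/\theta_k$, this proves \eqref{U}.

\subsection{Proof of Theorem \ref{thmY} (i) for $p<\infty$}\label{sec2}

We keep $f$, $y$ and $G$ from above. By \eqref{ki}, we have $\omega_{k_i}\lesssim\rho_i=2^is_i^{1/p}$ and
$s_{i+1}\le2^{-p}s_i$. The latter implies
\begin{equation}\label{geo}
\sum_is_iH(s_i)^p\lesssim\int_0^1H(t)^pdt\qquad\text{for non-increasing }H\ge0.
\end{equation}

\emph{The $B$-case.} Let $i_\mu=\min M_\mu$, $l_\mu=k_{i_\mu}$ and $l_{-1}=-1$. If $M_\mu$ is the last set, let
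$l_{\mu+1}=\infty$. Put
\[
\alpha_\mu=\|(y_j)_{l_\mu<j\le l_{\mu+1}}\|_q,\qquad\tilde\alpha_\nu=\sup_{\mu\ge-1}2^{-|\mu-\nu|/2}\alpha_\mu,
\]
so that $\|\tilde\alpha\|_q\lesssim1$. Fix $\nu$ and write $f=f'+f''$ with $f'=\sum_{j\le l_\nu}f_j$. Let
$\kappa=\min(1,p)$. By \eqref{low}, \eqref{high} and \eqref{decay},
\begin{equation}\label{blocks}
\|f'\|_\infty\lesssim\sum_{\mu<\nu}2^{i_{\mu+1}}\alpha_\mu\lesssim2^{i_\nu}\tilde\alpha_\nu,\qquad
\|f''\|_p\lesssim\Bigl(\sum_{\mu\ge\nu}(\rho_{i_\mu}\alpha_\mu)^\kappa\Bigr)^{1/\kappa}
\lesssim\rho_{i_\nu}\tilde\alpha_\nu .
\end{equation}
For $i\in M_\nu$ we have $2^{-i}\approx s_i^{1/p}/\rho_{i_\nu}$. Hence \eqref{geo} gives
\[
\|(2^{-i}f^*(s_i))_{i\in M_\nu}\|_p\lesssim2^{-i_\nu}\|f'\|_\infty+\rho_{i_\nu}^{-1}\|f''\|_p\lesssim\tilde\alpha_\nu,
\]
and we take the $\ell_q$-quasi-norm in $\nu$.

\emph{The $F$-case.} Fix $k$ and $t$, and let $O=\{G>G^*(t)\}$, so that $|O|\le t$. Split
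$\lambda=\lambda'+\lambda''$, where $\lambda'$ corresponds to the cubes contained in $O$. Let $G'$ and $G''$ be formed
from these parts as $G$ is formed from $\lambda$. Clearly $G'\le G\chi_O$. A cube of the second kind contains a point
where $G\le G^*(t)$, and this point lies in all its dyadic ancestors. Therefore $G''\le\min(G,G^*(t))$.

The square functions of $\lambda'$ and $\lambda''$ over the levels $j>k$ are at most $\omega_kG'$ and $\omega_kG''$. We
apply \eqref{LP} with $a=p/2$ to the first part and with $a=2p$ to the second. Chebyshev's inequality gives
\[
\Bigl(\sum_{j>k}f_j\Bigr)^*(t)\lesssim\omega_kH(t),\qquad
H(t)=\Bigl(\frac1t\int_0^t(G^*)^{p/2}\Bigr)^{2/p}+\Bigl(\frac1t\int_t^\infty(G^*)^{2p}\Bigr)^{1/(2p)}.
\]
The function $H$ is non-increasing, and $\|H\|_p\lesssim\|G\|_p$. For the first term this is Hardy's inequality in
$L_2$. For the second we use Fubini's theorem and the bound
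$(\int_t^\infty(G^*)^{2p})^{1/2}\lesssim\int_{t/2}^\infty G^*(s)^ps^{-1/2}ds$, which holds by monotonicity. Now take
$k=k_i$ and $t=s_i$. With $k_{-1}=-1$, \eqref{low} yields
\[
2^{-i}f^*(s_i)\lesssim\sum_{l=0}^i2^{l-i}\|(y_j)_{k_{l-1}<j\le k_l}\|_p+s_i^{1/p}H(s_i).
\]
By \eqref{geo}, the $\ell_p$-quasi-norm of the right-hand side is at most $c(\|y\|_p+\|H\|_p)\lesssim1$.

\subsection{Proof of Theorem \ref{thmY} (ii) for $p<\infty$}\label{sec3}

Let $h\in Y$ and $\xi=\xi(h)$. We divide $\N_0$ into finite intervals $I_0<I_1<\dots$ as follows.
\begin{itemize}
\item[(a)] In the $F$-case, $I_\mu=\{\mu\}$.
\item[(b)] In the $B$-case with $\rho_i\to0$, $I_\mu=M_\mu$.
\item[(c)] In the $B$-case with $\inf\rho_i>0$, there are finitely many $M_\mu$ and $\|\xi\|_*\approx\|\xi\|_p$. We
choose the intervals so that $\|\xi\chi_{I_\mu}\|_p\le2^{-\mu}\|\xi\|_p$.
\end{itemize}
In all cases, $\rho_i\approx\rho_{i'}$ for $i,i'\in I_\mu$. Put $z_\mu=\|\xi\chi_{I_\mu}\|_p$ and $m_\mu=\max I_\mu$.

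\emph{Step 1: building blocks.} Let $L$ be a large integer and let $m=m_\mu\ge L$. Put $k=k_m$ and $k'=k_{m-L}$. In
case (b) put $k''=k_{m_{\mu+L}}$, so that $\theta_k\omega_{k''}\lesssim2^{m-L}$ by \eqref{decay}. In the other cases take
$k''$ so large that $\|(w_j)_{k<j\le k''}\|_r\ge\omega_k/2$. As $e_{k'}\lesssim2^{m-L}$, we get
\[
2^m\lesssim e_k\lesssim2^{m-L}+e(k',k,k'')
\]
with constants independent of $L$. We fix $L$ so that $e(k',k,k'')\gtrsim2^m$. Lemma \ref{ext} provides a real family
$\lambda^\mu$ with $\|\lambda^\mu\|_X\lesssim1$, living in a cube of level $k'$ and with levels in $[k',k'']$, whose
function is at least $2^m$ on a set of measure $c_0t_k$.

\emph{Step 2: packing.} Let $i_*\ge L$. For each $\mu$ and each $i\in I_\mu$ with $i\ge i_*$, take
\[
n_i=\lceil s_i/(c_0t_k)\rceil\approx s_i/s_m\approx2^{(m-i)p}
\]
copies of $2^{i-m}\xi_i\lambda^\mu$. They occupy cubes of total measure $n_it_{k'}\approx n_is_{m-L}$. If $i\ge m-L$,
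then $n_i\lesssim1$, and this measure is at most $c\,s_{i-L}$. If $i<m-L$, then $m-L\in I_\mu$, so $s_{m-L}\approx s_m$
and the measure is at most $c\,s_i$. Since $\sum s_i<\infty$, we can fix $i_*$, independently of $h$, so that all
the copies can be packed into $[0,1)^n$. Let $\Lambda$ be the resulting family, and let $\Lambda^\mu$ be the part
which comes from $I_\mu$.

\emph{Step 3: the quasi-norm.} The family $\Lambda^\mu$ consists of multiples of disjoint translates of
$\lambda^\mu$. Therefore
\[
\|\Lambda^\mu\|_X\le\Bigl(\sum_{i\in I_\mu}n_i2^{(i-m)p}\xi_i^p\Bigr)^{1/p}\|\lambda^\mu\|_X\lesssim z_\mu .
\]
In case (a), disjointness gives $\|\Lambda\|_X\lesssim\|z\|_p$. In case (b), the ranges of levels
$[k_{m_\mu-L},k_{m_{\mu+L}}]$ have bounded overlap, because $k_{i+d}>k_i$ for a fixed $d$. Hence
$\|\Lambda\|_X\lesssim\|z\|_q$. In case (c) we use the geometric decay of $z_\mu$ and the subadditivity of
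$\|\cdot\|_X^{\min(1,p,q)}$. So in every case $\|\Lambda\|_X\lesssim\|\xi\|_*$.

By Lemma \ref{phi} (ii), $\Lambda$ defines a real function $g\in X$ with $\|g|X\|\lesssim\|\xi\|_*$. On each packed cube
it coincides with a finite sum. For $i\ge i_*$ we have $g\ge2^i\xi_i=h^*(s_{i+1})$ on a subset of $(0,1)^n$ of
measure at least $s_i$. Thus $g^*\ge h^*$ on $(0,s_{i_*})$. Finally, take $\eta\in C_0^\infty(\R^n)$ with
$\eta\ge\chi_{[0,2]^n}$ and put
\[
f=g+\mathrm i\sum_{l\ge0}h^*(s_{i_*}+l)\,\eta\bigl(\cdot-(l,0,\dots,0)\bigr).
\]
By Lemma \ref{phi} (ii), the imaginary part has quasi-norm at most $c\|h\|_p$ in $X$. Its rearrangement majorises
$h^*$ on $[s_{i_*},\infty)$. So $f$ has the required properties.

\subsection{Proof of Theorem \ref{thmE} (i) and Theorem \ref{thmY} for $B^\gamma_{\infty,q}$}

Here $\theta_k=(k+1)^{1/2}$. If $q\le1$, then $e_k\approx1$ and $X\hookrightarrow L_\infty(\R^n)$, and the assertion is
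trivial. Let $q>1$.

\emph{Step 1: the upper bound.} Let $\|f|X\|\le1$, $\beta_j=\|f_j\|_\infty$ and $y_j=\beta_j^*/w_j^*$. Then
$\beta\in\ell_2$ and $\|y\|_q\le\|\beta/w\|_q\le1$. The last fact is clear for $q=\infty$. For $q<\infty$ it follows by
applying the inequality $\sum_{j<\#J}(w_j^*)^{-q}\le\sum_{j\in J}w_j^{-q}$ to the level sets $J$ of $\beta$. We claim that
\begin{equation}\label{beta}
\sum_{k<j\le l}\beta_j^*\le e_l\|(y_j)_{k<j\le l}\|_q,\qquad
\|(\beta_j^*)_{k<j\le l}\|_2\lesssim\frac{e_k}{\theta_k}\|(y_j)_{k/2\le j\le l}\|_q .
\end{equation}
The first estimate is H\"older's inequality, and so is the second one if $q\ge2$. If $q<2$, let
$S=\|(\beta_j^*)_{k/2\le j\le l}\|_q$. Then $\beta_k^*\lesssim(k+1)^{-1/q}S$, and therefore
\[
\|(\beta_j^*)_{k<j\le l}\|_2\le(\beta_k^*)^{1-q/2}S^{q/2}\lesssim(k+1)^{\frac12-\frac1q}S.
\]
It remains to note that $w_j^*\lesssim(k+1)^{-1/q'}e_k$ for $j\ge k/2$. By Lemma \ref{lemK} (i),
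\begin{equation}\label{holm}
f^*(t)\lesssim\sum_{j\le k}\beta_j^*+\theta(t)\|(\beta_j^*)_{j>k}\|_2\qquad\text{for all }k.
\end{equation}
This proves \eqref{U}. It also shows that $f^*(t)/\theta(t)\to0$ as $t\to0$.

\emph{Step 2: the lower bound.} There is an injection $\pi$ of $\N_0$ into itself with $w_{\pi(j)}\ge w_j^*/2$.
Moving the $j$-th entry of a sequence to the position $\pi(j)$ does not change $K$. So Lemma \ref{lemK} (ii) gives,
for each $\beta\ge0$ with $\beta/w^*\in\ell_q$, a function $f$ with
\begin{equation}\label{real}
\|f|X\|\lesssim\|\beta/w^*\|_q,\qquad f^*(t)\ge K(\theta(t),\beta),\quad0<t<1 .
\end{equation}
To prove \eqref{L}, we find $\beta^k\ge0$ with $\|\beta^k/w^*\|_q=1$ and $K(\theta_k,\beta^k)\ge e_k/2$.

If the first summand of $e_k$ is at least $e_k/2$, take $\beta^k$ supported in $[0,k]$ with $\|\beta^k\|_1$ equal to
this summand, and use $\alpha=\chi_{[0,k]}$ in \eqref{K}. This is always the case if $q\le2$. Otherwise $r<\infty$, and
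$W=\|(w_j^*)_{j>k}\|_r$ satisfies $(k+1)^{1/q'}w_k^*\le\theta_kW$, that is, $w_k^*/W\le(k+1)^{-1/r}$. For $j>k$ put
\[
\beta_j^k=W(w_j^*/W)^{r/2},\qquad\alpha_j=\theta_k(w_j^*/W)^{r/2},
\]
and let both vanish for $j\le k$. Then $\|\beta^k/w^*\|_q=1$, $\alpha_j\le1$, $\|\alpha\|_2=\theta_k$ and
$\sum\alpha_j\beta_j^k=\theta_kW\ge e_k/2$.

\emph{Step 3: the embedding.} We argue as in Section \ref{sec2}, now with
$\alpha_\mu=\|(y_j)_{l_\mu/2\le j\le l_{\mu+1}}\|_q$. These ranges have bounded overlap, since \eqref{ki} gives
$k_{i+1}>4k_i$. Summing \eqref{beta} as in \eqref{blocks} and using \eqref{holm} with $k=l_\nu$, we get
\[
f^*(s_i)\lesssim\bigl(2^{i_\nu}+\theta(s_i)\rho_{i_\nu}\bigr)\tilde\alpha_\nu\lesssim2^i\tilde\alpha_\nu,
\qquad i\in M_\nu .
\]
In the exceptional case $w_j^*\approx1$ and $E\approx\theta$, so the additional condition holds by Step 1. This
proves Theorem \ref{thmY} (i).

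\emph{Step 4: optimality.} Outside the exceptional case we have $\rho_i\to0$. Indeed,
$e_k\lesssim(k+1)^{1/q'}$ if $q<2$. If $q\ge2$, then $\limsup_ke_k/\theta_k\le2\|(w_j^*)_{j>l}\|_r$ for every $l$ by
H\"older's inequality, and this bound tends to zero.

Given $h\in Y$, define $I_\mu$, $z_\mu$ and $m_\mu$ as in Section \ref{sec3}. We use (b) in general, and (c) in the
exceptional case, where $\xi_i(h)\to0$. Put $\beta=\sup_\mu z_\mu\beta^{k_{m_\mu}}$. Then
$\|\beta/w^*\|_q\le\|z\|_q\lesssim\|h|Y\|$. Let $i\in I_\mu$, $m=m_\mu$ and $s_{i+1}\le t<s_i$. Since $K(\tau,\beta)$ is
non-decreasing and $K(\tau,\beta)/\tau$ is non-increasing in $\tau$,
\[
K(\theta(t),\beta)\ge\frac{\theta(s_i)}{\theta(s_m)}K(\theta(s_m),\beta)\gtrsim
\frac{\theta(s_i)}{\theta(s_m)}\,2^mz_\mu\approx2^iz_\mu\ge h^*(t).
\]
Now \eqref{real} gives Theorem \ref{thmY} (ii).

\subsection{Proof of Theorem \ref{thmE} (i) and Theorem \ref{thmY} for $F^\gamma_{\infty,q}$}

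Here $q<\infty$, $u'=1$ and $\theta_k=k+1$. Fix $k$ and put $\delta=e_k/(k+1)$.

\emph{Step 1: the upper bound.} Let $\|f|X\|\le1$ and $\lambda_{jm}=f_j(2^{-j}m)$. Then $g_j\lesssim w_j$ and
$\|f_j\|_\infty\lesssim w_j$. For finite $J\subset\N$ we have
\begin{equation}\label{bmo}
\Bigl\|\sum_{j\in J}f_j\Big|bmo\Bigr\|\lesssim\|w\chi_J\|_r .
\end{equation}
This follows from \eqref{sample} and Lemma \ref{phi} (ii) for $F^0_{\infty,2}$. To estimate the coefficients, we use
H\"older's inequality in $j$ and in $x$ if $q\ge2$, and the bound $g_j^2\lesssim w_j^2(\gamma_jg_j)^q$ if $q<2$.

As $w_k^*\le\delta$, at most $k$ levels have $w_j>\delta$. These levels and the level $0$ contribute at most $c\,e_k$
to $|f|$. If $r<\infty$, then
\[
\sum_{w_j\le\delta}w_j^r\le(k+1)\delta^r+\sum_{j>k}(w_j^*)^r\le2(k+1)\delta^r.
\]
So any finite set of the remaining levels splits into at most $2k+3$ sets $J_1<J_2<\dots$ with
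$\|w\chi_{J_\nu}\|_r\le2\delta$. If $r=\infty$, one set suffices. Put $j_0=0$, $j_\nu=\max J_\nu$,
\[
V_\nu=\sum_{j\in J_\nu}f_j,\qquad d_\nu=(\EE_{j_\nu}-\EE_{j_{\nu-1}})V_\nu.
\]
By \eqref{mart}, $\|V_\nu-d_\nu\|_\infty\lesssim\delta$. By \eqref{bmo} and the inequalities of John-Nirenberg and
Jensen, $\EE_{j_{\nu-1}}\exp(c|d_\nu|/\delta)\le2$ for a small $c>0$. Since $d_\nu$ is constant on the cubes of level
$j_\nu$, successive averaging gives
\[
\int_\Omega\exp\Bigl(\frac c\delta\sum_\nu|d_\nu|\Bigr)\le2^{2k+3}.
\]
Hence $f^*(t)\lesssim e_k+\delta\,\ell(t)$, which is \eqref{U}.

\emph{Step 2: the lower bound.} Let $P$ be a cube of level $i$. We construct a finite real family $\lambda$, living in
$P$, such that
\begin{equation}\label{carl}
\|\lambda\|_X\lesssim1,\qquad\sum\lambda_{jm}\psi_{jm}\ge e_k-Ci\quad\text{on a subset of $P$ of measure at least }
c^{k+1}|P|.
\end{equation}

First we find finite sets $J_1<\dots<J_{k+1}$ with $\sum_\nu\|w\chi_{J_\nu}\|_r\gtrsim e_k$. If
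$\sum_{j\le k}w_j^*\ge e_k/8$, singletons will do. Otherwise $r<\infty$, $w_k^*<\delta/8$ and
$\sum_{w_j\le\delta/8}w_j^r\ge(7\delta/8)^r(k+1)$. Running through the levels with $w_j\le\delta/8$ in increasing order,
we can then form $k+1$ sets with $\delta/8\le\|w\chi_{J_\nu}\|_r\le\delta/4$.

We delete the levels below $i$, which lowers the sum by at most $i\|w\|_\infty$. We keep only the best residue class
modulo $D$, which costs at most a factor $D$. Then we drop the empty sets and renumber. On each $J_\nu$ choose
$\beta\ge0$ with $\|\gamma\beta\chi_{J_\nu}\|_q=1$ and $\|\beta\chi_{J_\nu}\|_2=\|w\chi_{J_\nu}\|_r$.

Let $U_0=P$, and suppose that $U_{\nu-1}$ is a union of cubes of level $\min J_\nu$. Put $\lambda_{jm}=\beta_j$ for
$j\in J_\nu$ and $Q_{jm}\subset U_{\nu-1}$. Apply Lemma \ref{lac} in each cube of level $\min J_\nu$ contained in
$U_{\nu-1}$, and let $U_\nu$ be the union of the resulting sets. The induction continues because
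$\max J_\nu+D\le\min J_{\nu+1}$. The last set $U_\nu$ has measure at least $c^{k+1}|P|$, and on it the function is at
least $c\sum_\nu\|w\chi_{J_\nu}\|_r$.

Let $Q$ be any cube of level $l$, and let $\nu_0$ be the first index with $\max J_{\nu_0}\ge l$ (if there is none, the
integral below vanishes). For $\nu>\nu_0$ we have $|U_\nu\cap Q|\le\frac12|U_{\nu-1}\cap Q|$. Hence
\[
\int_Q\sum_{j\ge l}\gamma_j^qg_j^q\le\sum_{\nu\ge\nu_0}|U_{\nu-1}\cap Q|\le3|Q|.
\]
A constant multiple of $\lambda$ therefore satisfies \eqref{carl}. For $P=[0,1)^n$ this gives \eqref{L}.

\emph{Step 3: the hull.} Since $p=u=\infty$, we have $\|h|Y\|\approx\sup_th^*(t)/E(t)$. So Theorem \ref{thmY} (i) is
already proved. For part (ii) we need a single $f\in X$ with $f^*\gtrsim E$ on $(0,1)$.

Take disjoint cubes $P_i\subset[0,1)^n$ of levels $i=1,2,\dots$, and place in $P_i$ the family \eqref{carl} with
$k=k_i$. A dyadic cube either lies in some $P_i$ or contains every $P_i$ which it meets. So the union of these
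families has finite quasi-norm, and it defines a real function $g\in X$. For large $i$ we have
$g^*(\tau)\gtrsim2^i$ at $\tau=c^{k_i+2}2^{-in}$. As $i\le2^i\le\ell(s_i)$, we get $\ell(\tau)\lesssim\ell(s_i)$. By
\eqref{ki}, it follows that $\tau\ge s_{i+d}$ for a fixed $d$. Thus $g^*\gtrsim E$ near zero, and we take
$f=g+\mathrm i$.

\subsection{Proof of Theorem \ref{thmE} (ii) and Corollary \ref{cor}}

Each interval $[s_{i+1},s_i]$ has measure $\log2$ with respect to $-dE/E$. On it, $h^*/E\le\xi_i(h)$, and also
$h^*/E\ge\xi_{i-1}(h)/4$ if $i\ge1$. So \eqref{Lor} is equivalent to $\|\xi(h)\|_u$. Since
$\xi_i(f)\lesssim\|f|X\|$ for each $i$, the inequality \eqref{index} is equivalent to $\|\xi(f)\|_v\lesssim\|f|X\|$. We
claim that this holds if, and only if,
\begin{equation}\label{seq}
\|\zeta\|_v\lesssim\|\zeta\|_*\qquad\text{for all sequences }\zeta\ge0.
\end{equation}
Sufficiency follows from Theorem \ref{thmY} (i). Conversely, let $\zeta$ be finitely supported. Take a bounded $h$,
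supported in the unit cube, with $h^*=\max_{l\le i}2^l\zeta_l$ on $[s_{i+1},s_i)$. Then $\xi(h)\ge\zeta$, and
$\|\xi(h)\|_*\lesssim\|\zeta\|_*$ by \eqref{shift}. If $p<\infty$, then also
$\|h\|_p^p\le\sum\rho_i^p\xi_i(h)^p\lesssim\|\xi(h)\|_*^p$. Theorem \ref{thmY} (ii) now gives \eqref{seq}.

If the numbers $\#N_\nu$ are bounded, then $\|\zeta\|_*\approx\|\zeta\|_u$, and \eqref{seq} means $v\ge u$. If they are
not bounded, then $v\ge p$ is necessary and $v\ge\max(p,u)$ is sufficient. It remains to see that $v\ge u$ is
necessary when $u>p$. In this case $X=B^\gamma_{p,q}$ with $p<q$, so $r<\infty$ and $\omega_k\to0$. By \eqref{split},
$\rho_i\to0$. Hence infinitely many $N_\nu$ are non-empty, and \eqref{seq} forces $v\ge u$.

Finally, \eqref{reg} holds exactly when the numbers $\#N_\nu$ are bounded. Indeed, if $i,i+d\in N_\nu$, then
\eqref{reg} gives $2^d\le c\,2^{(d+1)(1-\varepsilon)}$, which bounds $d$. Conversely, if $\#N_\nu\le L$ for all $\nu$, then
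$\rho_{i+d}\lesssim2^{-d/L}\rho_i$. This is \eqref{reg} at the points $s_i$, with $\varepsilon=1/(L+1)$, and the general
case follows by monotonicity. This proves Theorem \ref{thmE} (ii) and the assertion about \eqref{Lor}.

We turn to the corollary. In its three cases, \eqref{ek} gives
\[
e_k\approx2^{kn}(k+1)^{-b},\qquad e_k\approx2^{kn/p}(k+1)^{-d},\qquad e_k\approx(k+1)^{1/u'-b},
\]
respectively. So near zero we may take for $E$ a multiple of the stated envelope function. Condition \eqref{reg}
holds in (i) and fails in (ii). In (iii) it holds for all $B$-spaces except $B^0_{\infty,2}$, because $w\in\ell_r$, and
for $F$-spaces we have $u=p=\infty$. This gives the indices, and \eqref{Lor} gives the Lorentz-Zygmund spaces.

In (ii) we have $s_{i+1}\approx s_i$ and
\[
\|\xi(h)\|_*\approx\Bigl\|\Bigl(2^\nu\Bigl[\sum_{i\in N_\nu}s_ih^*(s_{i+1})^p\Bigr]^{1/p}\Bigr)_\nu\Bigr\|_u .
\]
If $d=0$, only finitely many $\nu$ occur, and this is equivalent to $\|h\|_p$. If $d>0$, the discrete Hardy inequality
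allows us to extend the inner sum over $\bigcup_{\mu\ge\nu}N_\mu$. It then becomes equivalent to $\int_0^th^*(s)^pds$ at
a point $t$ with $\ell(t)^d\approx2^\nu$, which is the discrete form of the stated integral.

\end{document}
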